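\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cPic}{\mathcal{P}ic}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\StMod}{StMod}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The Picard group of equivariant spectra for compact Lie groups}
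\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Krause's inductive description of invertible $G$-spectra from finite groups to all compact Lie groups, and solve the gluing problem it poses. This identifies $\Pic(\Sp^G)$ with the sum of the Picard group of the Burnside ring and a group of functions cut out by explicit relations on finite subquotients of $G$. The same methods prove the conjecture of Fausk, Lewis and May on homotopy representations for all compact Lie groups. We also show that the Picard group of a connective commutative algebra in $\Sp^G$ depends only on its zeroth homotopy Green functor.
\end{abstract}

\section{Introduction}

Let $G$ be a compact Lie group. The geometric fixed points of an invertible $G$-spectrum $X$ are spheres, $\Phi^HX\simeq S^{d(H)}$. The \emph{dimension function} $d$ belongs to the group $C(G)$ of continuous, conjugation invariant, integer valued functions on the space of closed subgroups. Building on work of tom Dieck and Petrie \cite{tDP}, Fausk, Lewis and May \cite{FLM} constructed an exact sequence
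\begin{equation}\label{eq:flm}
0\to\Pic(A(G))\to\Pic(\Sp^G)\to C(G),
\end{equation}
where $A(G)$ is the Burnside ring. Computing $\Pic(\Sp^G)$ therefore comes down to deciding which dimension functions occur.

The classical approach is unstable. A \emph{homotopy representation} is a finite-dimensional based $G$-CW complex $B$ with finitely many orbit types, such that each $B^H$ is homotopy equivalent to a sphere of dimension $\dim B^H$. Their Grothendieck group under smash product is denoted $V(G)$. Dropping the requirement that the two dimensions agree gives \emph{generalised homotopy representations} and a group $V'(G)$, which is isomorphic to $\Pic(\Sp^G)$ by \cite{FLM}. Bauer \cite{Ba88,Ba89} described the image of $V(G)$ in $C(G)$ in terms of representation theory; we follow the accounts of his work in \cite{HY,Kn,Kr}. Fausk, Lewis and May conjectured that $V(G)\to V'(G)$ is always an isomorphism \cite[Conjecture 4.5]{FLM}. This holds for finite groups and tori by work of tom Dieck and Petrie, and by Knutsen \cite{Kn} when $\widetilde K_0(\Z[\pi_0G])=0$. The general case is listed as open in the recent survey \cite{HY}.

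For finite $G$, Krause \cite{Kr} gave a stable approach. He builds invertible objects one conjugacy class of subgroups at a time, with gluing data in the integral stable module categories of the Weyl groups. Our first result extends his main theorem to compact Lie groups, where the connectivity improves with the dimension of the Weyl group. We call a square of $\infty$-groupoids \emph{$r$-cartesian} if the functor to the pullback is essentially surjective and, on mapping spaces, bijective on $\pi_i$ for $i<r$ and surjective on $\pi_r$.

\begin{theorem}\label{thm:square}
Let $\cF$ be a family of closed subgroups of a compact Lie group $G$, and let $K\notin\cF$ have all its proper subgroups in $\cF$. Let $\cF'$ consist of $\cF$ and the conjugates of $K$, and put $W=W_G(K)$. Then the square
\[
\begin{tikzcd}
\cPic(\Sp^G_\omega/\cF)\rar\dar{\Z\otimes\Phi^K}&\cPic(\Sp^G_\omega/\cF')\dar\\
\cPic(\Fun(BW,\Mod_\omega(\Z)))\rar&\cPic(\StMod(\Z W))
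\end{tikzcd}
\]
is $(\dim W+1)$-cartesian.
\end{theorem}

Such a square does not say when gluing data exist. In \cite{Kr} this is worked out for some small groups, up to $A_5$. We answer the question in general. By a \emph{finite subquotient} of $G$ we mean a finite group $\Gamma=L/K$, where $K\trianglelefteq L$ are closed subgroups of $G$. Taking preimages, any $d\in C(G)$ gives a function on the subgroups of $\Gamma$, which we again call $d$.

\begin{definition}\label{def:adm}
A function $d\in C(G)$ is \emph{admissible} if the following hold for all finite subquotients $\Gamma$.
\begin{enumerate}
\item[(A1)] If $\Gamma\cong C_p\times C_p$, then $d(e)-d(\Gamma)=\sum_{|A|=p}(d(A)-d(\Gamma))$.
\item[(A2)] If $\Gamma$ is $C_p$ with $p$ odd, $C_4$, or $Q_8$, and $C$ is its subgroup of prime order, then $d(e)-d(C)$ is divisible by $2$, $2$, or $4$, respectively.
\item[(A3)] Suppose $\Gamma=E\rtimes\gen g$, where $E\neq e$ is an elementary abelian $p$-group, $p$ is odd, and $g$ has prime power order prime to $p$ and acts irreducibly on $E$. For each subgroup $A\subset E$ of index $p$ choose a linear form $x_A\colon E\to\F_p$ with kernel $A$, and put
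\[
\mathbf e_d=\prod_A x_A^{(d(A)-d(E))/2}\in\operatorname{Frac}(\operatorname{Sym}E^\vee).
\]
Then $g\cdot\mathbf e_d=(-1)^{d(\gen g)-d(\Gamma)}\,\mathbf e_d$.
\end{enumerate}
The admissible functions form a subgroup $C_{\mathrm{adm}}(G)\subseteq C(G)$.
\end{definition}

\begin{theorem}\label{thm:main}
For every compact Lie group $G$, the dimension functions of invertible $G$-spectra are exactly the admissible functions, and
\[
\Pic(\Sp^G)\cong\Pic(A(G))\oplus C_{\mathrm{adm}}(G).
\]
In particular, a function in $C(G)$ is realisable if and only if it is realisable on every finite subquotient.
\end{theorem}

The key lemma behind Theorem \ref{thm:square} also settles the unstable question.

\begin{theorem}\label{thm:conj}
The map $V(G)\to V'(G)$ is an isomorphism for every compact Lie group $G$.
\end{theorem}

Conditions (A1) and (A2) are the Borel--Smith conditions, and (A3) is akin to the Artin relations of Dotzel \cite{Do} and Bauer \cite{Ba89}. Together, Theorems \ref{thm:main} and \ref{thm:conj} show that $C_{\mathrm{adm}}(G)$ is the group studied by Bauer. For the groups where the conjecture was known, which include the finite ones, Theorem \ref{thm:main} should thus be read as a numerical form of his description. Our proof does not use his results.

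Krause deduces from his square that, for finite $G$, the sphere has the same Picard group as the inflation $H\Z_G$ of $H\Z$. He also treats other inflated ring spectra. We remove both the finiteness and the inflation hypothesis.

\begin{theorem}\label{thm:green}
Let $G$ be a compact Lie group and $R$ a connective commutative algebra in $\Sp^G$. Then base change is an isomorphism
\[
\Pic(\Mod_{\Sp^G}(R))\cong\Pic(\Mod_{\Sp^G}(H\underline\pi_0R)).
\]
\end{theorem}

Since $\bS_G\to H\Z_G$ is an isomorphism on $\underline\pi_0$, this contains \cite[Theorem 1.2]{Kr}. For finite $G$, modules over $H\underline\pi_0\bS_G$ form the ordinary derived category of the abelian category of Mackey functors \cite[Section 5]{PSW}. So $\Pic(\Sp^G)$ is the Picard group of a category of chain complexes, and the coherences present in $H\Z_G$-modules can be discarded.

\section{Preliminaries}

All subgroups are closed, $D$ denotes duals, and $\chi$ denotes Euler characteristics. We use the following standard facts, for which see \cite{LMS,GM,tD,Br}.

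\begin{enumerate}
\item The orbits $\Sigma^\infty_+G/H$ are compact generators of $\Sp^G$, and the compact objects $\Sp^G_\omega$ are the dualisable ones. The functors $\Phi^K\colon\Sp^G\to\Sp^{W_G(K)}$ are symmetric monoidal, preserve colimits, and are compatible with suspension spectra, restriction and each other. Their underlying functors to $\Sp$ are jointly conservative. Hence a compact $X$ is invertible if and only if all $\Phi^KX$ are spheres.

\item For a family $\cF$, let $\gen\cF\subseteq\Sp^G_\omega$ be the thick subcategory generated by the orbits with isotropy in $\cF$. It consists of the compact $X$ with $\Phi^HX\simeq0$ for all $H\notin\cF$. The Verdier quotient $\Sp^G_\omega/\cF$ is symmetric monoidal and has mapping spectra $\map(X,\tE\cF\otimes Y)$.

\item A $G$-spectrum is connective if $\pi_i^H$ vanishes for all $i<0$ and all $H$. This defines a $t$-structure compatible with $\otimes$, in which compact objects are bounded below. The group $\pi_0^G\bS=A(G)$ is generated by the Euler characteristics of the orbits.

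\item Let $b\colon\Fun(BG,\Sp)\to\Sp^G$ be right adjoint to the forgetful functor, and put $t(M)=\tE G\otimes b(M)$. This is lax symmetric monoidal, and $t(M\otimes Y)\simeq t(M)\otimes Y$ for $Y\in\Sp^G_\omega$. The fixed points $M^{tH}=t(M)^H$ depend only on the restriction of $M$ to $H$. With $\ad$ the adjoint representation of $H$, there is a cofibre sequence
\begin{equation}\label{eq:norm}
(S^{\ad}\otimes M)_{hH}\to M^{hH}\to M^{tH}.
\end{equation}

\item The space of subgroups is compact in the Hausdorff metric. By the Montgomery--Zippin theorem, a subgroup close to $K$ is conjugate to a subgroup of $K$ that is close to $K$. Subconjugacy is a partial order on conjugacy classes, with no infinite descending chains.

\item A group $Q$ is \emph{$p$-toral} if it is an extension of a finite $p$-group by a torus. For such $Q$, every closed smooth $Q$-manifold $N$ has $\chi(N^Q)\equiv\chi(N)$ mod $p$. Every $G$ has a $p$-toral subgroup $P$ with $\chi(G/P)$ prime to $p$, which we call a \emph{Sylow subgroup}. By the congruence, every $p$-toral subgroup is subconjugate to $P$. If $Q\subsetneq Q'$ are $p$-toral, then $\chi((Q'/Q)^Q)\equiv\chi((Q'/Q)^{Q'})=0$ mod $p$, so $W_{Q'}(Q)=(Q'/Q)^Q$ has an element of order $p$.
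\end{enumerate}

\begin{lemma}\label{lem:cont}
For $X\in\Sp^G_\omega$, the homotopy type of the spectrum $\Phi^HX$ is a locally constant function of $H$.
\end{lemma}
\begin{proof}
By (5) it suffices to check this near $H=G$. Let $\cP$ be the family of proper subgroups. In $\Sp^G_\omega/\cP$, the object $X$ is equivalent to the inflation of $\Phi^GX$. This equivalence is a finite zigzag of maps with cofibres in $\gen\cP$. These cofibres lie in the thick subcategory generated by finitely many orbits $G/L_i$ with $L_i\neq G$. So $\Phi^HX\simeq\Phi^GX$ unless $H$ is subconjugate to some $L_i$. For a bi-invariant metric, such an $H$ is at least as far from $G$ as $L_i$ is.
\end{proof}

\section{Stable module categories of compact Lie groups}

Let $W$ be a compact Lie group of dimension $w$, and let $R$ be $\bS$ or $\Z$. We identify $\Fun(BW,\Mod(R))$ with modules over $R[W]=R\otimes\Sigma^\infty_+W$. As $W$ has an invariant framing, Atiyah duality identifies induction from the trivial group with the $w$-fold suspension of coinduction. Thus, for an $R[W]$-module $P$ and an $R$-module $F$,
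\begin{equation}\label{eq:coind}
\map_{R[W]}(P,R[W]\otimes_RF)\simeq\Sigma^w\map_R(P,F),
\end{equation}
and $DR[W]\simeq\Sigma^{-w}R[W]$. The thick subcategory $\gen{R[W]}$ is a tensor ideal of $\Fun(BW,\Mod_\omega(R))$, closed under duality.

\begin{definition}
$\StMod(RW)=\Fun(BW,\Mod_\omega(R))/\gen{R[W]}$.
\end{definition}

For finite $W$, the next statement is \cite[Lemma 4.2]{Kr}.

\begin{lemma}\label{lem:tate}
We have $\map_{\StMod(RW)}(X,Y)\simeq(DX\otimes_RY)^{tW}$, compatibly with products and restriction to subgroups. The endomorphism ring of the unit of $\StMod(\Z W)$ is $\Z/|W|$ if $w=0$, and $\Z$ if $w>0$.
\end{lemma}
\begin{proof}
The mapping spectrum is the filtered colimit of $(DX\otimes Y')^{hW}$ over the maps $Y\to Y'$ with fibre in $\gen{R[W]}$. Apply \eqref{eq:norm} to each term. The colimit of the $Y'$ is zero, since any homotopy class can be killed by a free cell. So the homotopy orbit terms have colimit zero. The Tate terms form a constant diagram, since $t$ vanishes on induced objects. The resulting equivalence comes from $(-)^{hW}\to(-)^{tW}$, which is lax monoidal and commutes with restriction. The last claim follows from \eqref{eq:norm}.
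\end{proof}

A free module over $\Z[W]$ has homology in degrees $0,\dots,w$, so we cannot work in a single degree as one does for finite groups. The following lemma is the substitute. It is a version of a theorem of Oliver \cite[Theorem 1]{Ol} on finite complexes. In Section \ref{sec:unstable} it will be important that we assume no finite generation.

\begin{lemma}\label{lem:proj}
Let $P$ lie in the thick subcategory of $\Z[W]$-modules generated by the free modules of arbitrary rank. Assume that $P$ is $m$-connective, and that $\map_\Z(P,F)$ is $(-m-w)$-connective for every free abelian group $F$. Then $\Sigma^{-m}P$ is a retract of a free $\Z[W]$-module.
\end{lemma}
\begin{proof}
We may take $m=0$. We claim that $\map_{\Z[W]}(P,N)$ is connective for all connective $N$. For free $N$ this follows from \eqref{eq:coind}. In general, choose a cell structure on $N$ with skeleta $N_k$, $k\geq0$. By induction each $\map(P,N_k)$ is connective. The functor $\map(P,-)$ lowers connectivity by a bounded amount, because the modules with this property form a thick subcategory containing the free ones. So $\map(P,N/N_k)$ is connective for large $k$, which proves the claim.

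Now choose a map from a free module to $P$ that is surjective on $\pi_0$. Its fibre $N$ is connective, so $P\to\Sigma N$ is null and the map has a section.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $Y\in\Fun(BW,\Sp_\omega)$, let $L\in\Fun(BW,\Mod_\omega(\Z))$ have underlying complex $\Z[n]$, and let $\alpha\colon\Z\otimes Y\simeq L$ be an equivalence in $\StMod(\Z W)$. Then there are an object $Y'\in\Fun(BW,\Sp_\omega)$, an equivalence $Y\simeq Y'$ in $\StMod(\bS W)$, and an equivalence $\Z\otimes Y'\simeq L$ in $\Fun(BW,\Mod_\omega(\Z))$, which together induce $\alpha$. In particular, the underlying spectrum of $Y'$ is $S^n$.
\end{lemma}
\begin{proof}
We may take $n=0$. An $a$-connective object can be made $(a+1)$-connective by coning off a map from a finite sum of copies of $\Sigma^a\bS[W]$. Doing this to $DY$ and dualising, we may assume that $DY$ is $(-w)$-connective. We then do it to $Y$ in the degrees $a<0$. Each such step changes $DY$ by an extension with copies of $\Sigma^{-a-1-w}\bS[W]$, which are $(-w)$-connective. So we may assume that $Y$ is connective and $DY$ is $(-w)$-connective.

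Now $(S^{\ad}\otimes DY\otimes L)_{hW}$ is connective. By \eqref{eq:norm}, $\alpha$ is therefore represented by a map $\Z\otimes Y\to L$. After adding a copy of $\bS[W]$ to $Y$, we can take this map to be surjective on $\pi_0$. Its fibre $P$ lies in $\gen{\Z[W]}$, is connective, and has $(-w)$-connective dual. By Lemma \ref{lem:proj} and compactness, $P$ is a retract of a free module of finite rank.

Since $\pi_0\bS[W]=\pi_0\Z[W]$, the idempotent defining $P$ lifts. We obtain a retract $\widetilde P$ of a finite free $\bS[W]$-module with $\Z\otimes\widetilde P\simeq P$. Since $\pi_0Y\cong\pi_0(\Z\otimes Y)$, the map $P\to\Z\otimes Y$ lifts to a map $\widetilde P\to Y$. Let $Y'$ be its cofibre.
\end{proof}

\section{Isotropy separation}

Let $\cF$, $\cF'$, $K$ and $W$ be as in Theorem \ref{thm:square}. The categorical part of Krause's argument carries over with little change. See also \cite{NPR} for a general framework for such squares.

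\begin{proposition}\label{prop:pullback}
There is a pullback of symmetric monoidal $\infty$-categories
\[
\begin{tikzcd}
\Sp^G_\omega/\cF\rar\dar{\Phi^K}&\Sp^G_\omega/\cF'\dar\\
\Fun(BW,\Sp_\omega)\rar&\StMod(\bS W).
\end{tikzcd}
\]
\end{proposition}
\begin{proof}
We use \cite[Lemma 3.9]{Kr}, which says the following. Let $\cA\subseteq\cB$ be thick, and let $F\colon\cB\to\cB'$ be exact. Suppose that $F$ is an equivalence on mapping spectra whose source or target lies in $\cA$, and that $F(\cA)$ is thick. Then $\cB\simeq\cB'\times_{\cB'/F(\cA)}\cB/\cA$.

Take $F=\Phi^K$, and let $\cA\subseteq\Sp^G_\omega/\cF$ be the thick subcategory generated by $\Sigma^\infty_+G/K$. By (2), $\cA$ consists of the objects whose geometric fixed points vanish outside $\cF'$, so it is closed under duality. We have
\[
\map_{\Sp^G_\omega/\cF}(\Sigma^\infty_+G/K,Y)\simeq(\tE\cF\otimes Y)^K\simeq\Phi^KY\simeq\map_{\bS[W]}(\bS[W],\Phi^KY).
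\]
This gives the condition on mapping spectra with source in $\cA$, and duality gives it for target in $\cA$. Finally, $P\mapsto\Sigma^\infty_+G/K\otimes_{\bS[W]}P$ is a section of $\Phi^K\colon\cA\to\gen{\bS[W]}$, so $F(\cA)=\gen{\bS[W]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Since $\cPic$ preserves pullbacks, it remains to show that
\[
\begin{tikzcd}
\cPic(\Fun(BW,\Sp_\omega))\rar\dar&\cPic(\StMod(\bS W))\dar\\
\cPic(\Fun(BW,\Mod_\omega(\Z)))\rar&\cPic(\StMod(\Z W))
\end{tikzcd}
\]
is $(w+1)$-cartesian. Essential surjectivity is Lemma \ref{lem:lift}. Let $Y$ and $Y'$ be spheres with $W$-action. If their dimensions differ, there are no equivalences between them or between their images in the pullback. If the dimensions agree, Lemma \ref{lem:tate} and \eqref{eq:norm} identify the total fibre of the square of mapping spectra with
\[
(S^{\ad}\otimes DY\otimes Y'\otimes\tau_{\geq1}\bS)_{hW},
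\]
which is $(w+1)$-connective. In particular the comparison map is bijective on $\pi_0$ for all such pairs, so it detects equivalences. The estimate therefore passes to spaces of equivalences.
\end{proof}

\section{Dimension functions}

In this section we explain the meaning of (A3) and show that dimension functions are admissible. We take the case of finite $p$-groups from the literature.

\begin{theorem}[Borel, Smith, Dotzel--Hamrick, tom Dieck]\label{thm:DH}
Let $Q$ be a finite $p$-group. The dimension function of an invertible $Q$-spectrum satisfies (A1) and (A2). Conversely, every $d\in C(Q)$ satisfying (A1) and (A2) has the form $d(H)=\dim V^H$ for a virtual real representation $V$.
\end{theorem}

See \cite{DH} and \cite[III.4, III.5]{tD}. The first assertion is stated there for homotopy representations, and applies to invertible spectra by \cite{tDP,FLM}. We will also use that the determinant of a virtual real representation is given by
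\begin{equation}\label{eq:det}
\det{}_V(g)=(-1)^{\dim V-\dim V^g}.
\end{equation}

\begin{lemma}\label{lem:pgroup}
Let $Q\neq e$ be a finite $p$-group, and let $\cF$ be $\emptyset$ or $\{e\}$. Let $Y\in\Sp^Q_\omega$ and let $V$ be a virtual representation with $\Phi^HY\simeq S^{\dim V^H}$ for all $H\notin\cF$. Then there is a map $f\colon S^V\to Y$ in $\Sp^Q_\omega/\cF$ such that $\Phi^Qf$ is an equivalence, $\Phi^Hf$ has degree prime to $p$ for $H\notin\cF$, and $\Z\otimes f$ is an equivalence in $\StMod(\Z Q)$.
\end{lemma}
\begin{proof}
We may assume $V=0$. By (2), the evaluation map of $Y$ is an equivalence in $\Sp^Q_\omega/\cF$, so $Y$ is invertible there. All geometric fixed points of $Z=\tE\cF\otimes Y$ are connective. The fibre of $Z^H\to\Phi^HZ$ is a colimit of spectra $Z^{H'}$ with $H'\subsetneq H$. By induction $Z$ is connective, and $\pi_0^QZ\to\pi_0\Phi^QY=\Z$ is onto. Choose $f\colon\bS\to Y$ in $\Sp^Q_\omega/\cF$ lifting a generator, and likewise $f'\colon\bS\to DY$.

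The product $f\otimes f'\in\pi_0^Q(\tE\cF)$ comes from a virtual $Q$-set $T$, because $A(Q)\to\pi_0^Q(\tE\cF)$ is onto. We have $|T^Q|=\pm1$, hence $|T^H|\equiv\pm1$ mod $p$ for all $H$. This gives the claim about degrees. In $\StMod(\Z Q)$ the map $f\otimes f'$ becomes the unit $|T|\in\Z/|Q|$. As all objects involved are invertible, $f$ becomes an equivalence.
\end{proof}

\begin{corollary}\label{cor:sign}
Let $g$ have prime power order, and let $Y$ be an invertible $\gen g$-spectrum with dimension function $d$. Then $g$ acts on the sphere $\Phi^eY$ with degree $(-1)^{d(e)-d(\gen g)}$.
\end{corollary}
\begin{proof}
We may assume $g\neq1$. Theorem \ref{thm:DH} and Lemma \ref{lem:pgroup} with $\cF=\emptyset$ give an equivariant map $S^V\to Y$ of nonzero degree. Now apply \eqref{eq:det}.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $\Gamma=E\rtimes\gen g$ be as in (A3), and let $d\in C(\Gamma)$ satisfy (A1) and (A2). Let $Y\in\Sp^\Gamma_\omega$ have $\Phi^HY\simeq S^{d(H)}$ for all $H\neq e$. Then $\pi_{d(e)}((\Z\otimes Y)^{tE})/p$ is one-dimensional over $\F_p$. The element $g$ acts on it by $(-1)^{d(e)-d(\gen g)}$ if and only if the equation in (A3) holds for $\Gamma$.
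\end{lemma}
\begin{proof}
Choose a virtual representation $V$ of $E$ with dimension function $d$. It is the sum of a trivial summand of dimension $d(E)$ and a virtual sum of nontrivial complex lines. The lines with kernel $A$ have total multiplicity $(d(A)-d(E))/2$. Let $f$ be the map of Lemma \ref{lem:pgroup} for $\cF=\{e\}$, and let $u_V\in\pi^E_{d(e)}(b(\Z)\otimes S^V)$ be the Thom class. Then $f_*u_V$ generates $\pi_{d(e)}((\Z\otimes Y)^{tE})\cong\Z/|E|$.

Identify $x_A$ with its Bockstein in $H^2(E;\F_p)$. Up to a scalar in $\F_p^\times$, this is the Euler class of any line with kernel $A$. Since $\Phi^E$ is obtained by inverting the maps $S^0\to S^\lambda$ for the nontrivial lines $\lambda$, we have $\pi_*\Phi^Eb(\F_p)=H^{-*}(E;\F_p)[x_A^{-1}]$, with all $x_A$ inverted. Reducing mod $p$ and passing to geometric fixed points gives a $g$-equivariant map
\[
\pi_*^E(t(\Z)\otimes Y)/p\longrightarrow H^{-*}(E;\F_p)[x_A^{-1}]\otimes H_*(\Phi^EY).
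\]
Under $\Phi^E$, the Thom class of a nontrivial line becomes the inverse of its Euler class, and $f$ becomes an equivalence. So $f_*u_V$ maps to a unit multiple of $\mathbf e_d^{-1}\otimes z$, where $z$ generates the homology of $\Phi^EY$. This element is nonzero, as the $x_A$ are not zero divisors.

The $\Gamma/E$-spectrum $\Phi^EY$ is invertible, so $gz=(-1)^{d(E)-d(\Gamma)}z$ by Corollary \ref{cor:sign}. Write $g\cdot\mathbf e_d=c\,\mathbf e_d$ with $c\in\F_p^\times$. Then $g$ acts on our line by $c^{-1}(-1)^{d(E)-d(\Gamma)}$. Since $d(e)\equiv d(E)$ mod $2$, this equals $(-1)^{d(e)-d(\gen g)}$ exactly when $c=(-1)^{d(\gen g)-d(\Gamma)}$.
\end{proof}

\begin{proposition}\label{prop:nec}
The dimension function of an invertible $G$-spectrum is admissible.
\end{proposition}
\begin{proof}
It is continuous by Lemma \ref{lem:cont}. On a finite subquotient $\Gamma$, it is the dimension function of an invertible $\Gamma$-spectrum $Y$, obtained by restriction and geometric fixed points. So (A1) and (A2) follow from Theorem \ref{thm:DH}. In the situation of (A3), we have $\Z\otimes Y\simeq\Z_\varepsilon[d(e)]$ for a sign character $\varepsilon$, which is trivial on $E$. The element $g$ acts on $\widehat H^0(E;\Z_\varepsilon)$ by $\varepsilon(g)$, and $\varepsilon(g)=(-1)^{d(e)-d(\gen g)}$ by Corollary \ref{cor:sign}. Now apply Lemma \ref{lem:euler}.
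\end{proof}

\section{Localisation and gluing}

We now show that admissibility guarantees the existence of gluing data.

\begin{proposition}\label{prop:glue}
Let $W$ be a compact Lie group and $d\in C(W)$ admissible. Let $Y\in\Sp^W_\omega$ have $\Phi^HY\simeq S^{d(H)}$ for all $H\neq e$. Then there is a character $\varepsilon\colon W\to\{\pm1\}$ such that $\Z\otimes Y\simeq\Z_\varepsilon[d(e)]$ in $\StMod(\Z W)$.
\end{proposition}

We keep these hypotheses until the proposition is proved, and assume $W\neq e$. The first step is to find $\varepsilon$. For $g\in W$, write $\gen g$ for the closed subgroup it generates.

\begin{lemma}\label{lem:char}
The formula $\varepsilon(g)=(-1)^{d(e)-d(\gen g)}$ defines a continuous homomorphism $W\to\{\pm1\}$.
\end{lemma}
\begin{proof}
Put $\psi(g)=(-1)^{d(\gen g)}$ and $\lambda(g)=\chi(\Phi^{\gen g}Y)$. These functions agree for $g\neq1$. The Euler characteristic of $Y$ in $A(W)$ is an integral combination of orbits, so $\lambda$ is an integral combination of the functions $g\mapsto\chi((W/H)^g)$. By the Lefschetz formula, $\lambda$ is a virtual character of $\pi_0W$.

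If $\dim W>0$, choose $g$ of order $3$ in the identity component. Then $\lambda(1)=\lambda(g)=\psi(g)=\psi(1)$ by (A2), so $\psi=\lambda$. If $W$ is finite, let $Q$ be a Sylow subgroup. Then $\psi|_Q$ is a virtual character by Theorem \ref{thm:DH} and \eqref{eq:det}. So $(\psi-\lambda)|_Q$ is a virtual character supported at $1$, and $|Q|$ divides $\psi(1)-\lambda(1)$. This holds at all primes, so $\psi-\lambda$ is a multiple of the regular character.

In both cases $\psi$ is a virtual character of $\pi_0W$ with values $\pm1$. It has norm one, so up to sign it is irreducible, and it has degree one.
\end{proof}

Let $\sigma$ be the real line with character $\varepsilon$. We replace $Y$ by $Y\otimes S^{1-d(e)-\sigma}$ and change $d$ accordingly, which preserves admissibility by Proposition \ref{prop:nec}. We may thus assume
\begin{equation}\label{eq:normal}
d(e)=0,\qquad d(\gen g)\text{ is even for all }g\in W.
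\end{equation}
Put $M=\Z\otimes Y$. By (2), $Y$ is invertible in $\Sp^W_\omega/\{e\}$, so $M$ is invertible in $\StMod(\Z W)$. We must show that it is equivalent to the unit.

Fix a prime $p$ such that $W$ has an element of order $p$. For a $p$-toral subgroup $Q\neq e$, put
\[
L(Q)=\pi_0(M^{tQ})/p,\qquad L'(Q)=\pi_0((DM)^{tQ})/p.
\]
There is a pairing $L(Q)\otimes L'(Q)\to\pi_0(\Z^{tQ})/p=\F_p$, compatible with restriction.

\begin{lemma}\label{lem:lines}
Both $L(Q)$ and $L'(Q)$ are one-dimensional, and the pairing is nonzero. Consequently, restriction to a nontrivial $p$-toral subgroup of $Q$ is an isomorphism on $L$ and on $L'$.
\end{lemma}
\begin{proof}
Suppose first that $Q$ is finite, and choose $V$ as in Theorem \ref{thm:DH}. By \eqref{eq:det} and \eqref{eq:normal}, $V$ is orientable of dimension zero. Lemma \ref{lem:pgroup} gives $M\simeq\Z\otimes S^V\simeq\Z$ in $\StMod(\Z Q)$, which proves the claim.

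Now let $Q$ have identity component a torus $T$ of rank $r>0$. The extension class in $H^2(\pi_0Q;T)$ is killed by some $p^a$ with $a\geq1$, so it comes from $H^2(\pi_0Q;T[p^a])$. Hence there are finite $p$-subgroups $Q_a\subset Q_{a+1}\subset\cdots$ with $Q_nT=Q$ and $Q_n\cap T=T[p^n]$. We claim that
\begin{equation}\label{eq:limit}
M^{tQ}\to\lim_nM^{tQ_n}\simeq\lim_n\big(M\otimes_\Z C^*(Q/Q_n;\Z)\big)^{tQ}
\end{equation}
is an equivalence mod $p$.

Let $N_n\in\Fun(BQ,\Mod(\Z))$ be the cofibre of $\F_p\to C^*(Q/Q_n;\F_p)$. The projection $Q/Q_n\to Q/Q_{n+1}$ can be identified with multiplication by $p$ on $T$. So the homotopy groups of $N_n$ lie in degrees $-r,\dots,-1$, and the maps $N_{n+1}\to N_n$ are zero on them. Each of these maps thus carries $\tau_{\geq i}N_{n+1}$ into $\tau_{\geq i+1}N_n$, and any composite of $r$ of them is equivariantly null. It follows that $\lim_n(M\otimes_\Z N_n)^{tQ}=0$, which is the claim.

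The source of \eqref{eq:limit} has finitely generated homotopy groups by \eqref{eq:norm}, and each $M^{tQ_n}$ has finite $p$-groups as homotopy groups. Therefore
\[
\pi_0(M^{tQ})\otimes\Z_p\cong\lim_n\pi_0(M^{tQ_n}).
\]
By the finite case, the right side is the limit of the cyclic groups $\Z/|Q_n|$ along surjections. So $L(Q)\to L(Q_n)$ is an isomorphism. The same holds for $L'$, and the assertions for $Q$ follow from those for $Q_n$.
\end{proof}

\begin{lemma}\label{lem:normaliser}
The group $N_W(Q)$ acts trivially on $L(Q)$.
\end{lemma}
\begin{proof}
The action is a character $\pi_0N_W(Q)\to\F_p^\times$, so we may assume that $p$ is odd. Every component of a compact Lie group contains an element of finite order. It therefore suffices to consider $g\in N_W(Q)$ of prime power order prime to $p$.

The group $Q$ has a nontrivial characteristic elementary abelian $p$-subgroup. Indeed, take the $p$-torsion of the identity component if $Q$ is infinite, and that of the centre if $Q$ is finite. Inside it, choose a minimal nontrivial $g$-invariant subgroup $E$. Then $E\rtimes\gen g\subseteq W$ is as in (A3). By Lemma \ref{lem:euler} and \eqref{eq:normal}, $g$ acts trivially on $L(E)$. The restriction $L(Q)\to L(E)$ is a $g$-equivariant isomorphism.
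\end{proof}

Choose a Sylow subgroup $P\subseteq W$ and a map $u\colon\Sigma^\infty_+W/P\to t(M)$ representing a generator of $L(P)$. A point $x\in(W/P)^Q$ is a map $W/Q\to W/P$. Pulling back $u$ along it gives a class $u_x\in L(Q)$, which is nonzero by Lemma \ref{lem:lines}. The next proof follows the pattern of Alperin's fusion theorem \cite{Al}. Local systems of lines on the orbit category are also central to Grodal's work on endotrivial modules \cite{Gr}.

\begin{lemma}\label{lem:fusion}
For every $p$-toral $Q\neq e$, the class $u_x\in L(Q)$ is independent of $x\in(W/P)^Q$.
\end{lemma}
\begin{proof}
Suppose $u_x\neq u_y$ in $L(Q)$. Then $Q$ lies in a Sylow subgroup of the stabiliser of $(x,y)\in W/P\times W/P$, and this Sylow subgroup is again a counterexample. A compact smooth $W$-manifold has finitely many orbit types, so such Sylow subgroups form finitely many conjugacy classes. Hence there is a counterexample $Q$ that is maximal under inclusion.

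Put $N=N_W(Q)$. By Lemma \ref{lem:normaliser}, $u_{nx}=u_x$ for $n\in N$. If $Q$ is conjugate to $P$, then $N$ acts transitively on $(W/P)^Q$, a contradiction. Otherwise, let $S\subseteq N$ be the preimage of a Sylow subgroup of $N/Q$. It is $p$-toral, so it fixes a point $z\in W/P$.

Let $x\in(W/P)^Q$. The stabiliser of $x$ is $p$-toral and properly contains $Q$. By (6), it contains a subgroup $Q_1\subseteq N$ in which $Q$ has index $p$. Choose $n\in N$ with $nQ_1n^{-1}\subseteq S$. Both $nx$ and $z$ are fixed by $nQ_1n^{-1}$. By maximality of $Q$, we have $u_{nx}=u_z$ in $L(nQ_1n^{-1})$, and hence in $L(Q)$. Thus $u_x=u_z$ for every $x$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
Let $\tau\colon\bS\to\Sigma^\infty_+W/P$ be the Becker--Gottlieb transfer \cite[IV.2]{LMS}, and put $a_p=u\tau\in\pi_0(M^{tW})$. We compute its restriction to a subgroup $C$ of order $p$. The underlying spectrum of $t(M)$ is zero, so $\pi_0^Ct(M)=\pi_0\Phi^Ct(M)$. The transfer is built from duality and the diagonal, so $\Phi^C\tau$ is the transfer of the manifold $(W/P)^C$. This is the class $\sum_F\chi(F)[F]$ in $\pi_0\Sigma^\infty_+(W/P)^C$, where $F$ runs over the components. By Lemma \ref{lem:fusion}, $a_p$ restricts to
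\[
\chi((W/P)^C)\,u_x=\chi(W/P)\,u_x\neq0\quad\text{in }L(C).
\]
The same argument for $DY$ and $-d$ gives $a'_p\in\pi_0((DM)^{tW})$ with nonzero image in $L'(C)$.

Let $\Lambda$ be the endomorphism ring of the unit of $\StMod(\Z W)$. By Lemma \ref{lem:tate}, its maximal ideals are the $p\Lambda$ for which $W$ has an element of order $p$. Regard $a_p$ and $a'_p$ as maps $\Z\to M\to\Z$. By Lemma \ref{lem:lines}, their composite is not in $p\Lambda$. As $p$ varies these composites generate the unit ideal, so $\Z$ is a retract of some $M^{\oplus k}$. Dualising and tensoring with $M$ shows that $M$ is a retract of $\Z^{\oplus k}$.

On the homotopy category of such retracts, $[\Z,-]$ is a fully faithful functor to finitely generated projective $\Lambda$-modules. The module $[\Z,M]$ has endomorphism ring $\Lambda$, since $M$ is invertible. So it has rank one, and it is free because $\Lambda$ is a quotient of $\Z$. Hence $M\simeq\Z$.
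\end{proof}

Although $G$ may have infinitely many conjugacy classes of subgroups, finitely many gluing steps suffice.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:nec}. Let $d$ be admissible. For $X\in\Sp^G_\omega$, call $H$ \emph{bad} if $\Phi^HX\not\simeq S^{d(H)}$. By Lemma \ref{lem:cont}, the bad subgroups form a compact set. By (5), they are all subconjugate to one of finitely many maximal bad subgroups.

Let $K$ be a maximal bad subgroup and $W=W_G(K)$. Proposition \ref{prop:glue} applies to $Y=\Phi^KX\in\Sp^W_\omega$ and the function induced by $d$. By Lemma \ref{lem:lift}, $Y$ is equivalent in $\StMod(\bS W)$ to an object $Y'$ with underlying spectrum $S^{d(K)}$. Apply Proposition \ref{prop:pullback} to the family $\cF$ of subgroups properly subconjugate to $K$. It yields a compact $X'$ with $\Phi^KX'\simeq Y'$, and with $\Phi^HX'\simeq\Phi^HX$ whenever $H$ is not subconjugate to $K$.

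In the finite list of maximal bad conjugacy classes, passing from $X$ to $X'$ replaces $K$ by finitely many proper subgroups of $K$. Start with $X=0$ and repeat this step. There are no infinite descending chains of subgroups, so the process stops by K\"onig's lemma. The result is compact and has no bad subgroups, so it is invertible with dimension function $d$.

Thus the last map in \eqref{eq:flm} has image $C_{\mathrm{adm}}(G)$. This is a group of bounded integer valued functions, hence free abelian \cite{No}, and the extension splits.
\end{proof}

\section{Homotopy representations}\label{sec:unstable}

Generalised homotopy representations are taken to be finitely dominated in \cite{FLM}, and finite-dimensional with finitely many orbit types in \cite{Kn}. The next statement covers both conventions. The outline of the proof, which is to create gaps between the dimensions and then attach cells one orbit type at a time, is that of \cite{tDP,Kn}. Lemma \ref{lem:proj} lets us use infinitely many cells at every stage, so that an Eilenberg swindle removes the obstructions in projective class groups.

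\begin{proposition}\label{prop:unstable}
Let $A$ be a based $G$-CW complex with $A^H\simeq S^{n(H)}$ for all $H$. Assume that $A$ is a $G$-homotopy retract of a finite-dimensional based $G$-CW complex $F$ with finitely many orbit types. Then $A\wedge S^V$ is $G$-homotopy equivalent to a homotopy representation for some representation $V$.
\end{proposition}
\begin{proof}
Choose a representation $U$ with $U^G\neq0$ in which every isotropy group of $F$ occurs as an isotropy group. Let $I$ be the set of pointwise stabilisers of linear subspaces of $U$. It contains $G$ and is closed under intersections. It is the set of isotropy groups of $U^{\oplus\dim U}$, so it consists of finitely many conjugacy classes. Write $\overline H$ for the smallest member of $I$ containing $H$. A $G$-space $Z$ with isotropy in $I$ has $Z^H=Z^{\overline H}$. By passage to retracts, $A^{\overline H}\to A^H$ is an equivalence.

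For $K\subsetneq L$ in $I$ we have $\dim U^K>\dim U^L$. Smash $A$ and $F$ with $S^{NU}$ for large $N$. Products of orbits are compact smooth $G$-manifolds, so the new $F$ is again equivalent to a finite-dimensional $G$-CW complex with isotropy in $I$. We may therefore assume
\begin{equation}\label{eq:gap}
n(G)\geq2,\qquad n(K)>n(L)+\dim G\quad\text{for }K\subsetneq L\text{ in }I.
\end{equation}

We construct $f\colon B\to A$ by induction over the conjugacy classes in $I$, taking larger groups first. At the stage of $K$ we attach only cells $G/K\times D^k$ with $k+\dim W_G(K)\leq n(K)$, and we make $f^K$ an equivalence. Later stages do not change $B^K$. We start with an equivalence $B=S^{n(G)}\to A^G$.

Consider the stage of $K\neq G$. Put $W=W_G(K)$, $n=n(K)$ and $m=n-\dim W$. By \eqref{eq:gap}, $m\geq3$, and $B^K$ is so far built from products of closed manifolds and discs of total dimension less than $n$. Let $P$ be the $\Z[W]$-module of reduced chains on the mapping cone of $f^K$.

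We first check that $P$ lies in the thick subcategory generated by the free modules. Write $Z^{>K}$ for the set of points of $Z$ whose stabiliser properly contains $K$. If $L$ properly contains a conjugate of $K$, then $\overline L$ has already been treated, so $f^L$ is an equivalence. By the equivariant Whitehead theorem, $G\cdot B^{>K}\to G\cdot A^{>K}$ is a $G$-homotopy equivalence. Taking $K$-fixed points shows that $B^K=B^{>K}\to A^{>K}$ is an equivalence. So $P$ is given by the reduced chains on $A^K/A^{>K}$. This space is a $W$-homotopy retract of $F^K/F^{>K}$, a finite-dimensional $W$-complex that is free away from the base point. This proves the assertion, which remains true after attaching cells of type $G/K$ of bounded dimension.

Attach cells $G/K\times D^k$ with $k\leq m-1$ to make $B^K$ $(m-2)$-connected. The map $f$ extends, since $A^K\simeq S^n$ and $n\geq m$. Now $P$ is $m$-connective. Moreover, $B^K$ has the homotopy type of a CW complex of dimension less than $n$, so the mapping cone of $f^K$ has no cohomology above degree $n$, with any constant coefficients. By Lemma \ref{lem:proj}, $P$ is a retract of $\Sigma^mP_0$ for a free module $P_0$.

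By the Eilenberg swindle, $P\oplus\Sigma^mP_0^{\oplus\mathbb N}\simeq\Sigma^mP_0^{\oplus\mathbb N}$. Wedging a copy of $G/K_+\wedge S^{m-1}$ onto $B$ and mapping it to the base point adds a summand $\Sigma^m\Z[W]$ to $P$. We can therefore arrange that $\Sigma^{-m}P$ is free. As $B^K$ is simply connected, the relative Hurewicz theorem gives $\pi_m(f^K)\cong\pi_mP$. Attach cells $G/K\times D^m$ along a basis and extend $f$ accordingly. This kills $P$. Now $f^K$ is a homology isomorphism between simply connected spaces, hence an equivalence. Also $\dim B^K\leq n$, and equality holds because $B^K\simeq S^n$. This completes the stage.

The final complex $B$ is finite-dimensional with isotropy in $I$. For any $H$ we have $B^H=B^{\overline H}$ and $A^H\simeq A^{\overline H}$. So $f$ is a $G$-homotopy equivalence, and $\dim B^H=n(H)$ for all $H$.
\end{proof}

Every $K\in I$ occurs as an isotropy group of $B$, as otherwise $\dim B^K<n(K)$. So the isotropy groups of $B$ are closed under intersection, and $n(K)>n(L)$ whenever $K$ is one of them and $L\supsetneq K$. These additional properties are sometimes included in the definition of a homotopy representation \cite[II.10]{tD}.

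\begin{proof}[Proof of Theorem \ref{thm:conj}]
Let $A$ be a generalised homotopy representation, and choose $V$ as in Proposition \ref{prop:unstable}. Then $[A]=[A\wedge S^V]-[S^V]$ lies in the image of $V(G)$, which proves surjectivity. If homotopy representations $B$ and $B'$ have the same class in $V'(G)$, then $B\wedge A\simeq B'\wedge A$ for some such $A$. Smashing with $S^V$ shows that $[B]=[B']$ in $V(G)$.
\end{proof}

\section{General coefficients}

We now prove Theorem \ref{thm:green}, using deformation theory along the Postnikov tower in the manner of Lurie \cite[Section 7.4]{HA}. Let $R$ be a connective commutative algebra in $\Sp^G$, and put $R_k=\tau_{\leq k}R$, so that $R_0=H\underline\pi_0R$.

\begin{lemma}\label{lem:nakayama}
Let $X$ be a bounded below $R$-module. Then $X$ and $R_0\otimes_RX$ have the same connectivity, and the map between them is an isomorphism on the lowest homotopy Mackey functor. If $R_0\otimes_RX\simeq R_0$, then $X\simeq R$.
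\end{lemma}
\begin{proof}
If $X$ is $a$-connective, the fibre $\tau_{\geq1}R\otimes_RX$ of this map is $(a+1)$-connective. This proves the first claim. For the second, $X$ is connective, so $1\in\pi_0^GR_0$ lifts to a map $R\to X$. Its cofibre is bounded below and has trivial base change to $R_0$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:green}]
Invertible modules are compact, hence bounded below. So Lemma \ref{lem:nakayama} gives injectivity, for every connective $R$. It also shows that if an invertible $R_0$-module and its inverse both have bounded below lifts, then these lifts are inverse to each other.

We first lift an invertible $R_{k-1}$-module $X_{k-1}$ to $R_k$. The map $R_k\to R_{k-1}$ is a square-zero extension \cite[Corollary 7.4.1.28]{HA}. Thus $R_k\simeq R_{k-1}\times_{R'}R_{k-1}$, where $R'=R_{k-1}\oplus\Sigma^{k+1}H\underline\pi_kR$ and both maps $R_{k-1}\to R'$ are sections of the projection. The two base changes of $X_{k-1}$ to $R'$ agree over $R_0$, so they are equivalent by injectivity for $R'$. Choosing an equivalence gives an object $\xi$ in the target of
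\[
\Mod(R_k)\to\Mod(R_{k-1})\times_{\Mod(R')}\Mod(R_{k-1}).
\]
The right adjoint of this functor sends $(N_1,N_2,N')$ to $N_1\times_{N'}N_2$. The unit is an equivalence, because tensor products are exact. Let $X_k$ be the value of the right adjoint on $\xi$.

The cofibre $(N_1,N_2,N')$ of the counit at $\xi$ is bounded below and is killed by the right adjoint. So $N_1\oplus N_2\to N'$ is an equivalence. By Lemma \ref{lem:nakayama}, the three modules have the same connectivity, and each $N_i\to N'$ is an isomorphism in the lowest degree. This forces all three to vanish. Hence $X_k$ is a bounded below lift of $X_{k-1}$. The inverse of $X_{k-1}$ lifts in the same way, so $X_k$ is invertible.

Starting from an invertible $R_0$-module $X_0$, we obtain a tower $(X_k)$. If $X_0$ is $a$-connective, then so are all $X_k$, and the fibre of $X_k\to X_{k-1}$ is $(a+k)$-connective. Thus $X=\lim X_k$ is $a$-connective, and the connectivity of the map $R_k\otimes_RX\to X_k$ tends to infinity with $k$. Base change to $R_0$ gives $R_0\otimes_RX\simeq X_0$. The same construction lifts the inverse of $X_0$, so $X$ is invertible.
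\end{proof}

\section{Applications}

\subsection{The groups $D_{2p}$ and $A_5$}

For $\Gamma=D_{2p}$ with $p$ odd, we have $\mathbf e_d=x^{(d(e)-d(C_p))/2}$, and a reflection sends $x$ to $-x$. So (A3) reads
\begin{equation}\label{eq:dihedral}
d(e)-d(C_p)-2d(C_2)+2d(D_{2p})\equiv0\pmod4.
\end{equation}
For $G=A_5$, admissibility consists of \eqref{eq:dihedral} for $p=3$ and $p=5$, the equation $d(e)-3d(C_2)+2d(C_2\times C_2)=0$, and the congruence $d(C_2\times C_2)\equiv d(A_4)$ mod $2$. This agrees with the conditions on dimensions found in \cite[Section 8]{Kr}.

\subsection{The group $\F_9\rtimes\F_9^\times$}

This example shows that (A3) cannot be restricted to cyclic $E$. Let $d$ be $1$ on the conjugates of $C_8=\F_9^\times$ and $0$ on all other subgroups. The subgroup $C_8$ is maximal and contains no nontrivial normal subgroup of $G$. So $d$ vanishes on every subquotient except $G$ itself and the quotients of conjugates of $C_8$. On the latter, the only condition is (A2) for $C_4$, which does not involve the top group. Hence $d$ satisfies every condition except possibly (A3) for $\Gamma=G$. That one fails, because $\mathbf e_d=1$ and the required sign is $-1$. Thus $kd$ is a dimension function exactly when $k$ is even.

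\subsection{The group $SO(3)$}

Up to conjugacy, the subgroups of $SO(3)$ are $C_n$, $D_{2n}$, $A_4$, $S_4$, $A_5$, $SO(2)$, $O(2)$ and $SO(3)$. Here $n\geq1$, the group $D_{2n}$ has order $2n$, and $D_2$ is conjugate to $C_2$.

\begin{proposition}
A conjugation invariant function $d$ is the dimension function of an invertible $SO(3)$-spectrum if and only if:
\begin{enumerate}
\item $d(C_n)=d(SO(2))$ and $d(D_{2n})=d(O(2))$ for all large $n$;
\item $b_n=d(C_n)-2d(D_{2n})$ is independent of $n\geq1$;
\item $d(D_4)-d(A_4)-2d(D_8)+2d(S_4)\equiv0$ mod $4$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first condition expresses continuity. The subquotients in (A1) are the groups $D_{4n}/C_n$, which give $b_n=b_{2n}$. Given continuity, this is equivalent to the second condition. The third condition is \eqref{eq:dihedral} for $S_4/D_4$.

It remains to see that these conditions imply the other instances of (A2) and (A3). The second condition shows that all $d(C_n)$ have the same parity, which handles the quotients of cyclic groups. For $D_{2pn}/C_n$, the congruence \eqref{eq:dihedral} says $b_n\equiv b_{pn}$ mod $4$. The only remaining subquotient of the types in Definition \ref{def:adm} is $A_4/D_4\cong C_3$, and its parity condition follows from the third condition. Now apply Theorem \ref{thm:main}.
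\end{proof}

\end{document}
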